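\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\gym}{g_{\rm YM}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{The Gap above the Lowest Landau Level\\
of $\mathcal{N}=4$ SYM with Chemical Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Near critical $R$-symmetry chemical potentials, $\mathcal{N}=4$
super-Yang-Mills theory on $S^3$ reduces to a holomorphic matrix quantum
mechanics whose BPS states form a lowest Landau level. We study the
one-loop gap above this level at finite $N$, without assuming that the
matrices commute. On the first unprotected states, those with two
impurities and charge $J$, we find that the inverse of the non-planar
Hamiltonian is given exactly by an exchange of two color indices. It
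follows that every nonzero anomalous dimension in this sector exceeds
$\gym^2/2\pi^2$, for all $N$ and $J$. We reduce the sector to a Dunkl
operator on the eigenvalues, and prove that its gap in the $U(N)$ theory
is of order $\gym^2(1+N/J^2)$, uniformly in both parameters. For
arbitrary states, with two or three critical chemical potentials, we
prove that each $N$ has a gap which does not close as the charges grow.
We also find all finite limits of the spectrum at large charge. In
particular, the gap of the $SU(N)$ theory in the scalar sector converges
at large charge to the overall gap of the $SU(N-1)$ theory.
\end{abstract}

\pagebreak
\tableofcontents

\section{Introduction}
The half-BPS states of $\mathcal{N}=4$ super-Yang-Mills theory (SYM) are
described by $N$ fermions in a plane, both in the gauge theory
\cite{CJR,Toy} and in supergravity \cite{LLM}. Yamada \cite{Yamada}
obtained this system as a low energy limit. When one $R$-symmetry
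chemical potential approaches the mass of the scalars on $S^3$, a single
complex matrix remains light, and it is confined to its lowest Landau
level. He treated the one-loop correction only for commuting fields. He
left open the theory with two or three chemical potentials, and the
status there of the commuting matrix description of \cite{Emergent}.

The one-loop Hamiltonian for those cases is now known. It is the
dilatation operator of a closed sector \cite{BKS,Su23}, and it becomes
exact in the decoupling limit of Harmark and Orselli \cite{HO,SMT}. Its
zero modes are counted by commuting matrices \cite{KMMR}. To serve as a
low energy theory, however, a Landau level must be separated from the
remaining states. This paper is about that separation. We write
one-loop anomalous dimensions as $\gym^2E/8\pi^2$.

Two questions arise. The first is whether the separation survives when
$N$ and the charge are both large. The simplest unprotected states have
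$J$ quanta of a scalar $Z$ and two of a scalar $W$ \cite{BMN}. Their
lowest planar energy is \cite{Beisert}
\begin{equation}\label{planar}
 E_{\rm pl}(N,J)=8N\sin^2\frac{\pi}{J+1}\;,
\end{equation}
which tends to zero when $J^2\gg N$. In that regime the genus expansion
is of no use. We shall find an exact formula for the inverse of the
Hamiltonian on these states. It leads to the following bounds on the
lowest nonzero eigenvalue in the $U(N)$ theory, for all $N,J\geq2$:
\begin{equation}\label{main1}
 E_{\min}(N,J)>4\;,\qquad
 -16\pi\leq E_{\min}(N,J)-E_{\rm pl}(N,J)\leq C\;,
\end{equation}
where $C$ is an absolute constant. The gap therefore follows the planar
formula until $J\sim\sqrt N$ and stays of order one from there on.

The second question concerns general states. At fixed $N$ there are
infinitely many charge sectors, and their lowest nonzero eigenvalues
might accumulate at zero. We prove that they do not. If $\delta_N(n)$ is
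the lowest nonzero eigenvalue of the $SU(N)$ theory with $n$ scalar
quanta, then
\begin{equation}\label{main2}
 \Delta_N:=\inf_n\delta_N(n)>0\;,\qquad
 \lim_{n\to\infty}\delta_N(n)=\Delta_{N-1}\quad(N\geq3)\;.
\end{equation}
A positive gap remains when the light fermions are included. Both
statements follow from a complete description of the finite limits of the
spectrum at large charge.

Previous analytic work on this spectrum includes the $1/N$ expansion
\cite{BKS,BKPS,MPS}, the large $N$ oscillator spectra of operators
labeled by a few long rows or columns \cite{Simple}, and the large charge
limit for gauge group $SU(2)$ \cite{CKW}. Near-BPS spectra have been
computed numerically at small rank or charge \cite{CFLT,CLS}. Recently
Padellaro, Ramgoolam and Suzuki \cite{PRS} proved that the finite $N$
characteristic polynomial divides the one computed without trace
relations. To our knowledge, no earlier lower bound is uniform in the
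charges at general $N$, or uniform in $N$ and $J$ for two impurities.
All our statements are about the one-loop Hamiltonian, and the proof of
$\Delta_N>0$ does not give a numerical value.

Section \ref{Eff} sets up the Hamiltonian and recalls its zero modes.
In Section \ref{QM} we derive (\ref{main1}) and (\ref{main2}), leaving
the two longer arguments needed for (\ref{main2}) to Appendices
\ref{AppLimit} and \ref{AppTrial}. Section \ref{Interp} discusses the
dual picture, and Section \ref{Outlook} lists what remains open.

\section{The Effective Hamiltonian with Chemical Potentials}\label{Eff}
We set the radius of $S^3$ to one and take $k$ of the chemical potentials
$\mu_\alpha$ close to $1$. The light bosons are $k$ complex matrices
$Z_\alpha=Z_\alpha^aT^a$, where the $T^a$ are Hermitian,
$\tr T^aT^b=\delta^{ab}$ and $[T^a,T^b]=if^{abc}T^c$. Physical states
are holomorphic polynomials invariant under simultaneous conjugation,
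with the norm
\begin{equation*}
 \|f\|^2=\int|f(Z)|^2e^{-|Z|^2}dZ\;,\qquad
 |Z|^2=\sum_\alpha\tr Z_\alpha^\dagger Z_\alpha\;,\qquad \|1\|=1\;.
\end{equation*}
The adjoint of $Z_\alpha^a$ is $\partial/\partial Z_\alpha^a$. We use the
matrices of derivatives
\begin{equation*}
 \partial_\alpha=T^a\frac{\partial}{\partial Z^a_\alpha}\;,\qquad
 A_{\alpha\beta}=[\partial_\alpha,\partial_\beta]\;,
\end{equation*}
where the bracket is the matrix commutator. With $J_\alpha$ the
$R$-charges, the one-loop effective Hamiltonian is \cite{BKS,SMT}
\begin{equation}\label{H}
 H_{\rm eff}=\sum_\alpha(1-\mu_\alpha)J_\alpha+\frac{\gym^2}{8\pi^2}H\;,
 \qquad
 H=-\sum_{\alpha<\beta}\tr\big([Z_\alpha,Z_\beta]A_{\alpha\beta}\big)\;.
\end{equation}
Derivatives always stand on the right. The formula for $H$ makes sense
for every $k$, and we allow any $k$. For $k=3$ two fermionic matrices are
light as well, and we include them in Subsection \ref{Fermions}.

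The operator $H$ preserves the degree and satisfies
\begin{equation}\label{form}
 \langle f,Hf\rangle=\sum_{\alpha<\beta}\|A_{\alpha\beta}f\|^2\;.
\end{equation}
The traces $\tr Z_\alpha$ drop out of both commutators. Hence the $U(N)$
eigenspaces are those of $SU(N)$ tensored with polynomials in the traces
(see also \cite{PRS}).

We need one result from invariant theory, due to Domokos
\cite[Theorems 3.2 and 3.3]{Domokos} and Vaccarino \cite{Vaccarino}.
Restriction to diagonal matrices maps the $U(N)$ invariant polynomials
onto the symmetric polynomials in $N$ points of $\mathbb{C}^k$, and an
invariant whose restriction vanishes lies in the ideal generated by the
entries of the $[Z_\alpha,Z_\beta]$. By (\ref{form}), a zero mode of $H$
is orthogonal to this ideal. Therefore, for both $U(N)$ and $SU(N)$,
\begin{equation}\label{kernel}
 Hf=0\ \text{ and }\ f|_{\rm diagonal}=0\quad\Longrightarrow\quad f=0\;.
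\end{equation}
Every element of $\im H$ vanishes on diagonal matrices. So $\ker H$ is
identified with the holomorphic wavefunctions of $N$ identical particles.
This is the lowest Landau level.

For $k=1$ we have $H=0$. The splitting of half-BPS states reported in
\cite{Yamada} is thus absent, as it must be, since a chemical potential
only subtracts a conserved charge from a protected energy. This agrees
with the flat potential found in \cite{HKNW}. One-loop effects begin with
the states to which we now turn.

\section{Quantum Mechanics above the Lowest Landau Level}\label{QM}
Subsections \ref{Inverse}--\ref{Size} treat the $U(N)$ states of degree
$J$ in $Z=Z_1$ and degree two in $W=Z_2$. Supersymmetry relates them to
the other operators with two defects \cite{Beisert}, so they also
describe the first unprotected level when only $\mu_1$ is critical.
Subsections \ref{Large} and \ref{Fermions} treat arbitrary states.

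\subsection{Two Impurities: The Inverse of the Hamiltonian}\label{Inverse}
Let $\cB$ be the space of invariant polynomials $f(Z,W,W')$ that are
linear in $W$ and in $W'$. Let $S$ exchange $W$ and $W'$, with
eigenspaces $\cB^\pm$. Setting $W'=W$ identifies $\cB^+$ with the
two-impurity states and preserves the inner product up to a factor of two.

Let $l_1^a$ and $r_1^a$ act on polynomials by the substitutions
$W\to T^aW$ and $W\to WT^a$, and let $l_2^a$, $r_2^a$ do the same to
$W'$. These operators are self-adjoint, and members of different families
commute. The operators
\begin{equation*}
 L_i=Z^al_i^a\;,\qquad R_i=Z^ar_i^a
\end{equation*}
commute with one another, and they and their adjoints preserve $\cB$.
The difference $X=L_1-R_1$ substitutes $W\to[Z,W]$. On $f=\tr(W\Phi)$,
\begin{equation*}
 XX^\dagger f=-\tr\big([Z,W][T^a,\partial\Phi/\partial Z^a]\big)\;,
\end{equation*}
which is (\ref{H}) acting on the first impurity. The second impurity
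contributes in the same way, with $L_2-R_2$ in place of $X$. A gauge
transformation with parameter $Z$ leaves $Z$ fixed, so on $\cB$
\begin{equation}\label{gauss}
 L_1-R_1+L_2-R_2=0\;.
\end{equation}
Consequently
\begin{equation}\label{HXX}
 SXS=-X\;,\qquad H=2XX^\dagger\ \text{ on }\cB^+\;,\qquad
 \im H=X\cB^-\;.
\end{equation}

Now introduce the operator that exchanges the column indices of the two
impurities,
\begin{equation*}
 P:\ W_{ij}W'_{mn}\mapsto W_{in}W'_{mj}\;.
\end{equation*}
It is a unitary involution and commutes with $S$. It turns
$\tr(Z^aWZ^bW')$ into $\tr(Z^aW)\tr(Z^bW')$. Completeness of the $T^a$
gives $r_1^ar_2^a=P$ and $l_1^al_2^a=PS$. By (\ref{gauss}), the conjugate
of $X$ has two expressions,
\begin{equation*}
 \tilde X:=PXP=L_1-R_2=R_1-L_2\;.
\end{equation*}

We need two identities on $\cB$. For the first, take
$Z=\operatorname{diag}(z_1,\ldots,z_N)$ and let $e_{ij}$ be the matrix
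units. Invariance under diagonal gauge transformations makes
$f(Z,e_{ij},e_{mn})$ vanish unless $i=j$, $m=n$ or $i=n$, $j=m$. The
operator $X\tilde X$ multiplies this component by $(z_i-z_j)(z_i-z_n)$,
which is zero in both cases. Diagonalizable matrices are dense, so
\begin{equation}\label{id1}
 X\tilde X=\tilde XX=0\;.
\end{equation}
For the second, we commute $L_1^\dagger$ and $R_1^\dagger$ with
$\tilde X$, each time choosing the expression for $\tilde X$ that involves
only the other families:
\begin{align*}
 [L_1^\dagger,\tilde X]&=[L_1^\dagger,R_1-L_2]=l_1^ar_1^a-PS\;,\\
 [R_1^\dagger,\tilde X]&=[R_1^\dagger,L_1-R_2]=l_1^ar_1^a-P\;.
\end{align*}
Their difference is
\begin{equation}\label{id2}
 [X^\dagger,\tilde X]=P(1-S)\;.
\end{equation}

Multiply (\ref{id2}) by $X$ on the left and by $PX^\dagger$ on the right.
Using (\ref{id1}) and $SX^\dagger=-X^\dagger S$, we get
$XX^\dagger PXX^\dagger=XX^\dagger(1+S)$. On $\cB^+$ this reads
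\begin{equation}\label{HPH}
 \boxed{\;HPH=4H\;}
\end{equation}
In other words, the inverse of $H$ on the non-BPS states is $P/4$
followed by the orthogonal projection onto those states. For a normalized
eigenstate with $E\neq0$,
\begin{equation}\label{EP}
 E=\frac{4}{\langle f,Pf\rangle}\;.
\end{equation}
Since $E>0$ and $P$ is unitary, $E\geq4$.

Equality would require $Pf=f$. As $f\in\im X$, equation (\ref{id1}) gives
$\tilde Xf=0$, and then $Xf=P\tilde XPf=0$. But at diagonal $Z$ the
operator $X$ acts diagonally on the components of $f$, so its kernel and
image meet only in zero. We conclude that
\begin{equation}\label{four}
 E>4\qquad\text{for every $N$ and $J$.}
\end{equation}
No independence of traces was assumed, so the argument includes all finite
$N$ relations. The bound also holds for $SU(N)$, whose eigenvalues are
among those of $U(N)$.

\subsection{Two Impurities: Reduction to the Eigenvalues}\label{DunklSec}
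The same sector can be written in terms of the $N$ particles of the
Landau level. For $f\in\im H$ and diagonal $Z$, set
\begin{equation*}
 \phi_{ij}(z)=f(Z,e_{ij},e_{ji})\quad(i\neq j)\;,\qquad \phi=\phi_{12}\;.
\end{equation*}
Since $f\in X\cB^-$, its components with diagonal $W$ vanish. The
$\phi_{ij}$ are permutations of $\phi$, so $\phi$ determines $f$.
Moreover $\phi$ is $z_1-z_2$ times a polynomial antisymmetric in
$z_1,z_2$ and symmetric in $z_3,\ldots,z_N$. Every such polynomial occurs.
Indeed, it is a combination of terms $z_1^az_2^b-z_1^bz_2^a$ with fully
symmetric coefficients, and $z_1^az_2^b$ comes from $\tr(Z^aWZ^bW')$. Thus
\begin{equation}\label{space}
 \im H\cong(z_1-z_2)^2\,\mathbb{C}[z_1,\ldots,z_N]^{S_2\times S_{N-2}}\;.
\end{equation}

To find the action of $H$ we evaluate
\begin{equation*}
 (X^\dagger f)(Z,e_{12},e_{21})
 =\sum_{m,n}\frac{\partial f}{\partial Z_{mn}}(Z,[e_{nm},e_{12}],e_{21})\;.
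\end{equation*}
For $m\neq n$, gauge invariance gives
\begin{equation*}
 \frac{\partial f}{\partial Z_{mn}}(Z,W,W')
 =\frac{f(Z,[e_{mn},W],W')+f(Z,W,[e_{mn},W'])}{z_m-z_n}\;.
\end{equation*}
The nonzero terms are the following, where $l\geq3$.
\begin{center}
\begin{tabular}{c|c}
$(m,n)$ & Contribution\\ \hline
$(1,1),\ (2,2)$ & $\partial\phi/\partial z_1-\partial\phi/\partial z_2$\\
$(1,l)$ & $(\phi_{12}-\phi_{l2})/(z_1-z_l)$\\
$(l,2)$ & $-(\phi_{12}-\phi_{1l})/(z_2-z_l)$\\
$(1,2)$ & $2\phi/(z_1-z_2)$
\end{tabular}
\end{center}
Multiplying their sum by $2(z_1-z_2)$, we obtain on the space
(\ref{space})
\begin{equation}\label{Dunkl}
 H=2(z_1-z_2)(D_1-D_2)+4\;,\qquad
 D_i=\frac{\partial}{\partial z_i}+\sum_{j\neq i}\frac{1-s_{ij}}{z_i-z_j}\;.
\end{equation}
Here $s_{ij}$ exchanges $z_i$ and $z_j$, and the $D_i$ are Dunkl's
operators \cite{Dunkl} at unit coupling. That Dunkl operators arise from
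covariant functions of a matrix is familiar in representation theory, see
for example \cite{CEE}. The operator (\ref{Dunkl}) takes the place of the
sum of $(\partial_m-\partial_n)(z_m-z_n)$ over pairs in \cite{Yamada}. It
acts only on the pair that carries the off-diagonal excitation.

For $\phi=(z_1-z_2)^2$, each $l\geq3$ contributes $3(z_1-z_2)$ to the
table and we find $E=6N$. This is the Konishi anomalous dimension
$3\gym^2N/4\pi^2$. For a second example take $N=3$, $w=z_1-z_2$ and
$q=\sum_{i<j}(z_i-z_j)^2$. Then
\begin{equation}\label{su3example}
 Hw^4=20w^4+5w^2q\;,\qquad H(w^2q)=12w^4+18w^2q\;,
\end{equation}
with eigenvalues $19\pm\sqrt{61}$. The best constant in (\ref{four}) is
therefore at most $19-\sqrt{61}\approx11.2$.

\subsection{Two Impurities: The Size of the Gap}\label{Size}
We now prove the second part of (\ref{main1}). Let $u,v,p_1,p_2,\ldots$
be independent variables of degrees $1,1,1,2,\ldots$, and define
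\begin{equation*}
 \cO\big(u^av^bF(p)\big)=\tr(Z^aWZ^bW')\,F(\tr Z,\tr Z^2,\ldots)\;.
\end{equation*}
Then $X\cO(\phi)=\cO((u-v)\phi)$ and $XP\cO(\phi)=0$. Give the polynomials
an auxiliary norm $|\cdot|$ in which monomials are orthogonal and
$|u^av^b\prod p_r^{n_r}|^2=\prod r^{n_r}n_r!$. The adjoints for this norm
are $p_r^*=r\,\partial/\partial p_r$ and the shifts $u^*,v^*$, which lower
a positive exponent by one and annihilate exponent zero.

Apply the rules $T^aMT^a=(\tr M)\mathbf 1$ and $T^a\tr(T^aM)=M$ to the
derivative in $X^\dagger$. The result is
\begin{equation}\label{Xdagger}
 X^\dagger\cO(\phi)=\cO\big((Nd_0+d_1)\phi\big)+P\cO(d_2\phi)\;,
\end{equation}
where
\begin{align*}
 d_0&=(u-v)^*\;,\\
 d_1&=\sum_{r\geq1}p_r\big((u^*)^{r+1}-(v^*)^{r+1}\big)
      +\sum_{r\geq1}(u^{r-1}-v^{r-1})p_r^*\;,\\
 d_2(u^av^bF)&=\Big(\sum_{i=0}^{b-1}-\sum_{i=0}^{a-1}\Big)u^iv^{a+b-1-i}F\;.
\end{align*}
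The two sums in $d_1$ are the splitting and joining terms of \cite{BKPS}.
In degree at most $J$ we have $\sum_rp_rp_r^*\leq J$, and the
Cauchy--Schwarz inequality gives $\sum_r|p_r^*\phi|\leq J|\phi|$. Applying
this to each of the four pieces of $d_1$, or to its adjoint, shows that
$|d_1|\leq4J$ in degree $J$. For a fixed monomial $F$, the operator $d_2$
is a matrix of size at most $J\times(J+1)$ with entries $0,\pm1$, so
$|d_2|\leq2J$.

On polynomials of degree $m-1$ in $u,v$, the operator
$(u-v)^*(u-v)=2-u^*v-v^*u$ is the Dirichlet Laplacian on $m$ sites. Its
lowest antisymmetric eigenvalue is $4\sin^2(\pi/(m+1))$. Hence every
$\chi$ of total degree $J-1$ that is antisymmetric in $u,v$ obeys
\begin{equation*}
 |(u-v)\chi|\geq s_0|\chi|\;,\qquad s_0=2\sin\frac{\pi}{J+1}\;.
\end{equation*}
Note that $E_{\rm pl}=2Ns_0^2$ and $Js_0\leq2\pi$.

We begin with the lower bound. The map $\cO$ sends the polynomials
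$(u-v)\chi$ onto $\im H$, and it intertwines $2(u-v)(Nd_0+d_1)$ with $H$.
Each nonzero eigenvalue $E$ of $H$ is therefore an eigenvalue of the
former operator. This step is an instance of the divisibility noted in
\cite{PRS}. Canceling $u-v$, we have an antisymmetric $\chi$ with
$|\chi|=1$ and
\begin{equation*}
 E\chi=2(Nd_0+d_1)(u-v)\chi\;.
\end{equation*}
Pairing with $\chi$ gives $E\geq2Ns^2-8Js$, where $s=|(u-v)\chi|\geq s_0$.
If $Ns_0\geq2J$, the right side increases for $s\geq s_0$, and so
$E\geq E_{\rm pl}-16\pi$. If $Ns_0<2J$, then
$E_{\rm pl}<4Js_0\leq8\pi$ and the same bound is trivial.

For the upper bound we compare the two norms. Write a state
$f=\cO(\phi)+P\cO(\phi')$ with $\ell\leq N$ letters as
\begin{equation*}
 f=\sum_{\sigma\in S_\ell}c_\sigma
 \tr\big(\sigma\,Z^{\otimes(\ell-2)}\otimes W\otimes W'\big)\;,
\end{equation*}
with $c$ invariant under conjugation by $S_{\ell-2}$. Wick's theorem gives
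\begin{equation*}
 \|f\|^2=(\ell-2)!\sum_{\sigma,\tau}\bar c_\sigma c_\tau
 N^{{\rm cycles}(\sigma^{-1}\tau)}\;.
\end{equation*}
The matrix in this sum has the eigenvalues $\prod_{(i,j)}(N+j-i)$, where
the product runs over a Young diagram with $\ell$ boxes \cite{CJR}. Also
$(\ell-2)!\sum|c_\sigma|^2=|\phi|^2+|\phi'|^2$, because the orbit
belonging to a monomial has a stabilizer of order $\prod r^{n_r}n_r!$.
It follows that
\begin{equation}\label{norms}
 \prod_{i=0}^{\ell-1}(N-i)\leq\frac{\|f\|^2}{|\phi|^2+|\phi'|^2}
 \leq\prod_{i=0}^{\ell-1}(N+i)\;.
\end{equation}

Suppose first that $(J+2)^2\leq N$. Let $\chi(u,v)$ be the lowest
antisymmetric Dirichlet mode of degree $J-1$, and put $\phi=(u-v)\chi$, so
that $|d_0\phi|=s_0|\phi|$. The trial state $\cO(\phi)$ lies in $\im H$.
Equations (\ref{HXX}), (\ref{Xdagger}) and (\ref{norms}) give
\begin{equation*}
 E_{\min}\leq\frac{2\kappa}{N}(Ns_0+6J)^2
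 \leq\kappa\,(E_{\rm pl}+48\pi+72)\;,\qquad
 \kappa=\prod_{i=1}^{J+1}\frac{N+i}{N-i}\leq e^{(J+2)^2/N}\;.
\end{equation*}
Since $\kappa-1=O(J^2/N)$ and $E_{\rm pl}=O(N/J^2)$, this is
$E_{\rm pl}+O(1)$ with an absolute constant.

Suppose next that $(J+2)^2>N$. Multiplication by $\tr Z$ commutes with
$H$, so $E_{\min}(N,J)\leq E_{\min}(N,J_0)$ for
$J_0=\max(2,\lfloor\sqrt N\rfloor-2)$. The right side is bounded, by the
previous case when $N\geq16$ and by the Konishi value when $N<16$.
This completes the proof of (\ref{main1}). In particular $E_{\min}(N,J)$
lies between two absolute positive multiples of $1+N/J^2$.

\subsection{Arbitrary States: The Spectrum at Large Charge}\label{Large}
We now allow any number of quanta of $k\geq2$ matrices. We use the group
$SU(N)$, so that charge cannot be stored in the free traces. Let
$\Sigma_N$ be the set of eigenvalues of $H$ in all degrees, with
$\Sigma_1=\{0\}$. It is also the set of eigenvalues for $U(N)$. Define
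\begin{equation*}
 \Lambda_N=\bigcup_{r\geq2}\ \bigcup_{N_1+\cdots+N_r=N}
 \big(\Sigma_{N_1}+\cdots+\Sigma_{N_r}\big)\;.
\end{equation*}
These are the energies of the theories in which the gauge group is broken
into blocks. The following two statements are proved in Appendices
\ref{AppLimit} and \ref{AppTrial}.
\begin{itemize}
\item[(A)] Let $E_\nu>0$ be an eigenvalue in degree $n_\nu$. If
$n_\nu\to\infty$ and $E_\nu\to E<\infty$, then $E\in\Lambda_N$ and
$E\neq0$.
\item[(B)] Let $E\in\Sigma_{N_1}+\cdots+\Sigma_{N_r}$, with $r\geq2$ and
$\sum N_s=N$. Then for all large $n$ there is an eigenvalue
$E+O(n^{-1/2})$ in degree $n$. When $r=2$ and $N_1=N_2$, this is asserted
for one parity of $n$.
\end{itemize}
Together they show that the set of finite large charge limits of
eigenvalues is exactly $\Lambda_N$.

They also give (\ref{main2}). Each degree has finitely many eigenvalues.
A sequence of positive eigenvalues tending to zero would thus have
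$n_\nu\to\infty$, which (A) forbids. Hence $\Delta_N>0$. For $N\geq3$,
statement (B) with the blocks $(N-1,1)$ gives
\begin{equation*}
 \Delta_N\leq\limsup_{n\to\infty}\delta_N(n)\leq\Delta_{N-1}\;.
\end{equation*}
So $\Delta_N$ does not increase with $N$, and every nonzero element of
$\Lambda_N$ is at least $\Delta_{N-1}$. By (A), the same is true of every
limit point of $\delta_N(n)$. This proves $\delta_N(n)\to\Delta_{N-1}$.

At the critical chemical potentials, then, the only states with one-loop
energy below $\gym^2\Delta_N/8\pi^2$ are those labeled by commuting
matrices, however large the charges are.

\subsection{Fermions and an Example}\label{Fermions}
On states with $n$ quanta, (\ref{H}) is a sum over pairs of an operator
acting on color alone,
\begin{equation}\label{pairs}
 H=\sum_{i<j}\pi_{ij}\;,\qquad \pi^{ab}_{cd}=f^{abe}f^{cde}\;.
\end{equation}
With three critical chemical potentials the flavor space is
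$\mathbb{C}^{3|2}$. The one-loop Hamiltonian is (\ref{H}) with graded
commutators \cite{Su23,BHL}, which is again (\ref{pairs}). Write
$\mathfrak g$ for the adjoint representation. For any flavor space $F$,
Schur--Weyl duality decomposes the $n$-particle singlets as
\begin{equation*}
 \bigoplus_{\lambda\vdash n}\mathbb S_\lambda(\mathfrak g)^{SU(N)}
 \otimes\mathbb S_\lambda(F)\;.
\end{equation*}
The operator (\ref{pairs}) acts on the first factor, independently of $F$.
That factor vanishes if $\lambda$ has more than $N^2-1$ rows. Every
eigenvalue for $F=\mathbb{C}^{3|2}$ therefore occurs in the bosonic theory
with $k=N^2-1$. That theory is gapped, so the full $SU(2|3)$ sector has a
positive gap independent of the charges.

As an example take $k=2$. For $N=2$ we have $f^{abc}=\sqrt2\epsilon^{abc}$,
and $\pi_{ij}$ is twice the difference of the identity and a transposition.
On the diagram with rows $(a,b)$ the sum (\ref{pairs}) equals $2b(a+1)$.
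The singlets are polynomials in the three $\tr Z_\alpha Z_\beta$, so the
diagrams that occur are those with $a$ and $b$ even. The finite large
charge limits of the $SU(3)$ spectrum are thus exactly
\begin{equation*}
 \Lambda_3=\Sigma_2=\{2b(a+1):\ a\geq b\geq0\text{ even}\}
 =\{0,12,20,28,36,40,\ldots\}\;.
\end{equation*}
The smallest nonzero anomalous dimension of the $SU(3)$ theory in this
sector tends to $3\gym^2/2\pi^2$. By (\ref{su3example}), $\Delta_3$ is
strictly smaller than the limit $\Delta_2=12$.

\section{AdS/CFT Interpretation}\label{Interp}
In the plane wave limit the parameters are $\lambda'=\gym^2N/J^2$ and the
genus counting parameter $g_2=J^2/N$. A free string with two excitations
in the first mode has one-loop anomalous dimension $\lambda'$ \cite{BMN}.
The bound (\ref{four}) says that every non-BPS two-impurity state has
\begin{equation*}
 \gamma>\frac{\lambda' g_2}{2\pi^2}
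\end{equation*}
to all orders in the genus expansion. Once $g_2>2\pi^2$, splitting and
joining have pushed all such states above the lowest free string level.
Equation (\ref{EP}) identifies the mechanism. The inverse energy is
proportional to the amplitude for the state to return to itself after the
string is reconnected at its two impurities, and that amplitude cannot
exceed one.

The set $\Lambda_N$ has a brane interpretation. Large charge separates
the $N$ branes into stacks and makes the strings between different stacks
heavy, so that a finite energy must come from the gauge theories on the
stacks. This relation between large charge and the Coulomb branch has
been developed in \cite{CKW,Coulomb}. Statements (A) and (B) establish it
for the one-loop spectrum at any rank. The clause $E\neq0$ adds that no
state is lifted by an amount that vanishes as the stacks separate.

These comparisons are only interpretations. In the decoupled theory the
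limit $\gym\to0$ is taken first, and we have not controlled higher loops
at fixed coupling and unbounded charge.

\section{Outlook}\label{Outlook}
The bound (\ref{four}) is explicit and independent of $N$, but it applies
to two impurities. The bound (\ref{main2}) applies to all states, but it
rests on compactness. We do not know whether $\inf_N\Delta_N>0$, or what
the best constant in (\ref{four}) is. With more impurities the quadratic
relation (\ref{id1}) is replaced by one of higher degree, and our
derivation of (\ref{HPH}) does not go through.

It would also be useful to find the two-loop correction to (\ref{HPH}),
and to add chemical potentials for rotation. The latter bring in
infinitely many light modes, so Appendix \ref{AppLimit} does not apply. A
gap of order $\gym^2/N$ has been conjectured there for charges of order
$N^2$ \cite{CFLT}.

\appendix
\section{Limits of Eigenstates}\label{AppLimit}
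Here we prove (A). We follow each eigenfunction to a point where it is
large and take a local limit. This strategy is borrowed from the study of
essential spectra of Schr\"odinger operators, where the analogue of (A)
and (B) is the Hunziker--van Winter--Zhislin theorem \cite{LS}.

Let $V$ be the space of $k$-tuples of traceless matrices, with
$\langle x,y\rangle=\sum\tr x_\alpha^\dagger y_\alpha$. For $x\in V$ the
translation
\begin{equation*}
 (\tau_xf)(y)=e^{-\langle x,y\rangle-|x|^2/2}f(x+y)
\end{equation*}
is unitary. Conjugation by it replaces $Z_\alpha$ by $x_\alpha+y_\alpha$
and $\partial_\alpha$ by $x_\alpha^\dagger+\partial_\alpha$. It turns
$A_{\alpha\beta}$ and the Gauss law generator into
\begin{equation*}
 A^x_{\alpha\beta}=[x_\alpha^\dagger+\partial_\alpha,\,
                    x_\beta^\dagger+\partial_\beta]\;,\qquad
 G^x=\sum_\alpha[x_\alpha+y_\alpha,\,x_\alpha^\dagger+\partial_\alpha]\;,
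\end{equation*}
with derivatives on the right. Let $f_\nu$ be homogeneous eigenfunctions
as in (A). We pass to subsequences freely and often omit the index $\nu$.
All constants are independent of $\nu$.

\subsection{Choice of a Base Point}
Put $\varrho=(|f|^2+\sum_{\alpha<\beta}|A_{\alpha\beta}f|^2)e^{-|Z|^2}$.
By (\ref{form}), the two sides of
\begin{equation*}
 \int\varrho(x+y)e^{-|y|^2}dy\leq(1+E_\nu)|f(x)|^2e^{-|x|^2}
\end{equation*}
have the same integral over $x$. The inequality therefore holds at some
point $x=x_\nu$, and $f(x)\neq0$ there. The function
$g=\tau_xf/(\tau_xf)(0)$ satisfies $g(0)=1$, $G^xg=0$ and
\begin{equation}\label{local}
 \int\Big(|g|^2+\sum_{\alpha<\beta}|A^x_{\alpha\beta}g|^2\Big)
 e^{-2|y|^2}dy\leq1+E_\nu\;.
\end{equation}
By the Cauchy estimates, $g$, $A^x_{\alpha\beta}g$ and each of their
derivatives are bounded on compact sets, uniformly in $\nu$.

In particular $b_\alpha=(\partial_\alpha g)(0)$ is bounded. Evaluating
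$A^x_{\alpha\beta}g$ and $G^xg$ at $y=0$, and taking the adjoint of the
first, we find
\begin{equation}\label{atzero}
 [x_\alpha,x_\beta]+[x_\alpha,b_\beta^\dagger]+[b_\alpha^\dagger,x_\beta]
 =O(1)\;,\qquad \sum_\alpha[x_\alpha,x_\alpha^\dagger+b_\alpha]=0\;.
\end{equation}
Euler's equation gives $|x|^2+\sum\tr x_\alpha b_\alpha=n_\nu$, so
$|x_\nu|\to\infty$.

\subsection{The Base Point Is Nearly Diagonal}
Let $\mathcal C\subset V$ be the closed set of tuples that can be
diagonalized by a single unitary matrix. We show that
$d=\operatorname{dist}(x,\mathcal C)$ is bounded.

After a gauge transformation, $x=c+\epsilon$ with $c$ a diagonal nearest
point and $|\epsilon|=d$. The distance is stationary under unitary
conjugation of $c$. This says that $\sum[c_\alpha,\epsilon_\alpha^\dagger]$
is Hermitian, and hence equal to $\sum[\epsilon_\alpha,c_\alpha^\dagger]$.
For given $i,j$ define vectors in $\mathbb{C}^k$ by
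$\rho^{ij}_\alpha=(c_\alpha)_{ii}-(c_\alpha)_{jj}$ and
$\epsilon^{ij}_\alpha=(\epsilon_\alpha)_{ij}$.

Suppose that $d\to\infty$. By (\ref{atzero}), both of the entries
\begin{align}
 [x_\alpha,x_\beta]_{ij}
 &=\rho^{ij}_\alpha\epsilon^{ij}_\beta-\rho^{ij}_\beta\epsilon^{ij}_\alpha
   +[\epsilon_\alpha,\epsilon_\beta]_{ij}\;,\nonumber\\
 \sum_\alpha[x_\alpha,x_\alpha^\dagger]_{ij}
 &=-2\sum_\alpha\bar\rho^{ij}_\alpha\epsilon^{ij}_\alpha
   +\sum_\alpha[\epsilon_\alpha,\epsilon_\alpha^\dagger]_{ij}
 \label{entries}
\end{align}
are $O(|\rho^{ij}|+d)$. The first controls the part of $\epsilon^{ij}$
orthogonal to $\rho^{ij}$, and the second controls the parallel part.
Lagrange's identity therefore gives
\begin{equation}\label{lagrange}
 |\rho^{ij}|\,|\epsilon^{ij}|=O(|\rho^{ij}|+d^2)\;.
\end{equation}

We may assume that each ratio $|\rho^{ij}|/d$ is bounded or tends to
infinity. Boundedness is an equivalence relation on the indices and
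divides them into blocks. Let $z$ be obtained from $c$ by averaging the
diagonal entries in each block. Then $w=(x-z)/d$ is bounded, and we may
assume $w\to w^\infty$. By (\ref{lagrange}), $w^\infty$ is block diagonal.
For $i,j$ in the same block, $z$ drops out of the left sides of
(\ref{entries}), which are $O(d)$. Dividing by $d^2$ we obtain
\begin{equation*}
 [w^\infty_\alpha,w^\infty_\beta]=0\;,\qquad
 \sum_\alpha[w^\infty_\alpha,w^{\infty\dagger}_\alpha]=0\;.
\end{equation*}
By the first equation, a block unitary makes all $w_\alpha^\infty$ upper
triangular. The diagonal entries of the second equation then force the
off-diagonal entries to vanish, one row at a time. Thus
$z+dw^\infty\in\mathcal C$. Its distance from $x$ is
$d|w-w^\infty|=o(d)$, which contradicts the definition of $d$.

\subsection{The Limiting Wavefunction}
Now that $\epsilon$ is bounded, we choose new blocks. Assume that each
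$|\rho^{ij}|$ is bounded or tends to infinity, and write $i\sim j$ in the
first case. Let the block sizes be $N_1,\ldots,N_r$, and let $z$ again be
the block average of $c$. Then $x-z$ is bounded. Since $z$ is traceless
and $|x|\to\infty$, we have $r\geq2$.

Replace $g$ by $\tau_{z-x}g$, which is a multiple of $\tau_zf$. The local
bounds now hold for $g$ and $A^z_{\alpha\beta}g$, and $|g(x-z)|\geq1$. By
Montel's theorem we may assume that $g$ converges on compact sets, with
all derivatives, to an entire function $g_\infty\neq0$.

For $i\not\sim j$ put $\zeta_\alpha=(z_\alpha)_{ii}-(z_\alpha)_{jj}$, and
assume that $\zeta/|\zeta|$ converges to a unit vector $\omega^{ij}$. This
vector depends only on the two blocks, and $\omega^{ji}=-\omega^{ij}$.
Divide the $(i,j)$ entries of $A^z_{\alpha\beta}g=O(1)$ and $G^zg=0$ by
$|\zeta|\to\infty$. In the limit,
\begin{align*}
 \big(\bar\omega^{ij}_\alpha(\partial_\beta)_{ij}
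 -\bar\omega^{ij}_\beta(\partial_\alpha)_{ij}\big)g_\infty&=0\;,\\
 \sum_\alpha\omega^{ij}_\alpha(\partial_\alpha)_{ij}\,g_\infty
 &=\eta_{ij}\,g_\infty\;,\qquad
 \eta_{ij}:=\sum_\alpha\bar\omega^{ij}_\alpha(y_\alpha)_{ij}\;.
\end{align*}
Hence $(\partial_\alpha)_{ij}g_\infty=\bar\omega^{ij}_\alpha\eta_{ij}
g_\infty$. Since $(\partial_\alpha)_{ij}=\partial/\partial(y_\alpha)_{ji}$,
the solution is
\begin{equation}\label{gaussian}
 g_\infty(y)=\exp\Big(-\sum_{i<j,\ i\not\sim j}\eta_{ij}\eta_{ji}\Big)\,
 g_0(y^\parallel)\;,
\end{equation}
where $y^\parallel$ is the block diagonal part of $y$, and $g_0\neq0$.

Next restrict the eigenvalue equation to block diagonal $y$. There
$[z_\alpha+y_\alpha,z_\beta+y_\beta]=[y_\alpha,y_\beta]$ is block diagonal.
Only the block diagonal entries of $A^z_{\alpha\beta}$ contribute, and
these do not contain $z$. We can thus pass to the limit:
\begin{equation}\label{restricted}
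 -\sum_{\alpha<\beta}\tr\big([y_\alpha,y_\beta]A_{\alpha\beta}\big)g_\infty
 =Eg_\infty\qquad\text{at }y=y^\parallel\;.
\end{equation}
For $i\sim j$, the derivatives in $(A_{\alpha\beta})_{ij}$ that leave the
block are
\begin{equation*}
 \sum_{m\not\sim i}\big((\partial_\alpha)_{im}(\partial_\beta)_{mj}
 -(\partial_\beta)_{im}(\partial_\alpha)_{mj}\big)\;.
\end{equation*}
They annihilate (\ref{gaussian}), because
\begin{equation*}
 (\partial_\alpha)_{im}(\partial_\beta)_{mj}\,g_\infty
 =-\bar\omega^{im}_\alpha\bar\omega^{im}_\beta\,
 \frac{\partial^2g_\infty}{\partial\eta_{mi}\,\partial\eta_{jm}}
\end{equation*}
is symmetric in $\alpha,\beta$. Equation (\ref{restricted}) becomes
\begin{equation}\label{blocks}
 (H_{N_1}+\cdots+H_{N_r})g_0=Eg_0\;,
\end{equation}
where $H_{N_s}$ is the Hamiltonian of the $s$th block.

The function $g_0$ is invariant under block unitaries, since they fix $z$.
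It vanishes on diagonal tuples, since $f_\nu=Hf_\nu/E_\nu$ does and $z$ is
diagonal. These two properties and (\ref{blocks}) pass to each homogeneous
term of its Taylor series. Let $\psi$ be a nonzero term. It lies in the
tensor product of the $SU(N_s)$ singlet spaces and the polynomials in the
block traces. Therefore $E\in\Sigma_{N_1}+\cdots+\Sigma_{N_r}$.

If $E$ were zero, $\psi$ would lie in the tensor product of the
$\ker H_{N_s}$ and the polynomials in the traces. By (\ref{kernel}),
restriction to diagonal tuples is injective on each factor, and hence on
the product. This would give $\psi=0$. So $E\neq0$, and (A) is proved.

\section{Trial States at Large Charge}\label{AppTrial}
Here we prove (B) by averaging a displaced block eigenstate over the gauge
group. Such averages of coherent states were used for BPS states in
\cite{BW}.

Let $\psi$ be a homogeneous block invariant solution of (\ref{blocks}) of
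degree $m$, depending only on the traceless parts of the blocks. Choose a
Hermitian traceless $h$ with $\tr h^2=1$ that takes a different constant
value on each block. Unless $r=2$ and $N_1=N_2$, we can and do choose $h$
not conjugate to $-h$. In the exceptional case we replace $\psi$ by a
nonzero even or odd part under exchange of the blocks, and take $n-m$ even
or odd accordingly. Put
\begin{equation*}
 t=\sqrt{n-m}\;,\qquad z=(th,0,\ldots,0)\;.
\end{equation*}

Let $\gamma=(U,e^{i\theta})\in U(N)\times U(1)$ act on $V$ by
$\gamma Z=e^{i\theta}UZU^{-1}$. On scalar and matrix valued functions let
it act by
\begin{equation*}
 (\gamma f)(Z)=e^{in\theta}f(\gamma^{-1}Z)\;,\qquad
 (\gamma Y)(Z)=e^{i(n-2)\theta}\,U\,Y(\gamma^{-1}Z)\,U^{-1}\;.
\end{equation*}
Let $\Pi$ be the group average. On scalar functions it projects onto the
singlets of degree $n$, and
$\Pi\tr([Z_1,Z_\beta]Y)=\tr([Z_1,Z_\beta]\Pi Y)$. Our trial state is
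$\Phi=\Pi\tau_{-z}\psi$.

We first estimate norms. For any fixed scalar or matrix valued polynomial
$Y$,
\begin{equation}\label{overlap}
 \|\Pi\tau_{-z}Y\|^2=\int d\gamma\,
 e^{-i\operatorname{Im}\langle z,\gamma z\rangle}e^{-|v|^2/2}
 \big\langle Y(\cdot-v),(\gamma Y)(\cdot+v)\big\rangle\;,
\end{equation}
where $v=z-\gamma z$. The integrand is $O(e^{-|v|^2/4})$, uniformly in
$n$. The orbit of $h$ is a compact submanifold, say of dimension $D$, and
$|v|=t|h-\gamma h|$. Hence
\begin{equation}\label{upper}
 \|\Pi\tau_{-z}Y\|^2=O(t^{-D})\;.
\end{equation}
For $Y=\psi$ our choices ensure that the stabilizer of $z$ fixes $\psi$,
so the integrand is a function on the orbit. Near $z$, parametrize the
orbit by $U=e^{\xi/t}$ and $\theta=\vartheta/t$, with $\xi$ anti-Hermitian
and block off-diagonal. As $t\to\infty$ the total phase
$t^2(\theta-\sin\theta\tr(hUhU^{-1}))$ tends to zero, and $v$ tends to
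$v_0=(-[\xi,h]-i\vartheta h,0,\ldots,0)$. A shift by $v_0$ does not change
$\psi$, so the integrand tends to $e^{-|v_0|^2/2}\|\psi\|^2$. The rest of
the orbit contributes an exponentially small amount. By dominated
convergence,
\begin{equation}\label{lower}
 t^D\|\Phi\|^2\longrightarrow\text{a positive constant}\;.
\end{equation}

We now apply $H$. The matrices $\partial_\alpha\psi$ are block diagonal
and commute with $h$, so $A^z_{\alpha\beta}\psi=A_{\alpha\beta}\psi$, and
this matrix is block diagonal too. With $y^\perp=y-y^\parallel$,
\begin{equation*}
 \tau_z(H-E)\tau_{-z}\psi
 =-\sum_{\alpha<\beta}\tr\big([y^\perp_\alpha,y^\perp_\beta]
 A_{\alpha\beta}\psi\big)
 =\sum_{\beta\geq2}\tr\big([h,y_\beta]Y_\beta\big)\;.
\end{equation*}
The matrix valued polynomials $Y_\beta$ do not depend on $t$. They exist
because every term contains some $y_\beta^\perp$ with $\beta\geq2$, and
$[h,\cdot\,]$ is invertible on block off-diagonal matrices. Insert
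$t[h,y_\beta]=[z_1+y_1,y_\beta]-[y_1,y_\beta]$, translate back and
average. With $Y_0=\sum_\beta\tr([y_1,y_\beta]Y_\beta)$ we obtain
\begin{equation*}
 (H-E)\Phi=\frac1t\Big(\sum_{\beta\geq2}
 \tr\big([Z_1,Z_\beta]\,\Pi\tau_{-z}Y_\beta\big)-\Pi\tau_{-z}Y_0\Big)\;.
\end{equation*}
By (\ref{form}), (\ref{upper}) and (\ref{lower}), every singlet $\varphi$
of degree $n$ satisfies
\begin{equation*}
 |\langle\varphi,(H-E)\Phi\rangle|
 \leq\frac{C'}{t}\,\|\Phi\|\,\langle\varphi,(H+1)\varphi\rangle^{1/2}\;,
\end{equation*}
with $C'$ independent of $n$. Taking $\varphi=(H+1)^{-1}(H-E)\Phi$ gives
\begin{equation*}
 \|(H+1)^{-1/2}(H-E)\Phi\|\leq\frac{C'}{t}\|\Phi\|\;.
\end{equation*}
Some eigenvalue $E'$ in degree $n$ therefore obeys
$|E'-E|\leq C'\sqrt{E'+1}/t$. Thus $E'=E+O(n^{-1/2})$, which is (B).

\end{document}
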